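\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Ha}{\mathbb H}
\newcommand{\fr}{\mathfrak}
\newcommand{\cV}{\mathcal V}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Id}{\operatorname{Id}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newtheorem{thm}{Theorem}\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}\newtheorem{dof}{Definition}
\begin{document}
\begin{center}
{\LARGE\bf Complete Homogeneous\\[0.4em]
Quaternionic Pseudo-K\"ahler Manifolds\\[0.4em]
and Instantons on Wolf Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
A geodesically complete quaternionic pseudo-K\"ahler manifold $X(N,F)$ of
nonzero scalar curvature is associated to any Wolf space $N$ and any instanton
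$F$ on $N$. It is homogeneous if $F$ is homogeneous and is spanned by solutions
of the twistor equation. It is locally symmetric only if $N$ is a quaternionic
projective space and $F$ is flat.

Conversely, consider a simply connected quaternionic pseudo-K\"ahler manifold
of positive scalar curvature and signature $(4p,4q)$, $p\ge1$, which contains a
compact positive definite quaternionic submanifold of dimension $4p$. If an
amenable Lie group acts transitively on it, then it is shown to be a Wolf space
or one of the $X(N,F)$. This extends the classifications of Wolf and
Alekseevsky, for compact and for solvable groups, to indefinite metrics.

Finally, complete nonsymmetric homogeneous examples are obtained for every
compact simple Lie algebra other than $\fr{su}(2)$ and in every signature
$(4p,4q)$ with $q>p\ge1$. In contrast with the Riemannian case, there are
continuous families with arbitrarily many parameters.
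\end{abstract}
\tableofcontents

\section*{Introduction}
We begin by fixing the terminology. A {\bf quaternionic pseudo-K\"ahler
manifold} $(M,Q,g)$ is a connected pseudo-Riemannian manifold with a parallel
bundle $Q\subset{\rm End}(TM)$ which is locally spanned by skew symmetric
almost complex structures $J_1,J_2,J_3=J_1J_2$. In dimension 4 one adds the
usual condition that $g$ is Einstein and half conformally flat. Isomorphisms
are isometries which preserve $Q$. We consider only nonzero scalar curvature,
and we rescale $g$, possibly by a negative factor, so that the scalar curvature
is that of $\Ha P^n$, $4n=\dim M$. The signature is then written $(4p,4q)$,
where $4p$ is the number of positive directions.

The present knowledge about homogeneous examples depends on the signature.

$q=0$) The homogeneous examples are the Wolf spaces, the compact symmetric
spaces attached to the compact simple Lie algebras \cite{W}, \cite{A1}. Proofs
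that there are no other complete examples, homogeneous or not, have recently
appeared \cite{O}, \cite{H-L-W}. We do not use them.

$p=0$) Here $-g$ is a Riemannian metric of negative scalar curvature. The
examples with a simply transitive splittable solvable group of isometries were
classified in \cite{A2}, \cite{dW-VP}, \cite{C1}. Alekseevsky conjectured that
every homogeneous example is of this kind, and B\"ohm and Lafuente proved it
\cite{B-L}. So all homogeneous examples are contractible, and there are
countably many.

$p,q>0$) The symmetric spaces were classified in \cite{A-C}. Cort\'es
\cite{C2} constructed nonsymmetric homogeneous examples $M(\Pi)$ from a
pseudo-Euclidean space $V$, a module $W$ over its even Clifford algebra and an
equivariant map $\Pi:\wedge^2W\to V$. When $V$ has more than three positive
directions, they admit no transitive solvable group. But in that case they are
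geodesically incomplete, because the totally geodesic submanifold
$M(V)\subset M(\Pi)$ is a proper open subset of a symmetric space
\cite[2.1]{C2}. We know of no earlier homogeneous example in indefinite
signature which is complete and not locally symmetric.

In this paper we construct such examples and show that they exhaust a natural
class. The role of the Clifford modules is taken over by instantons on Wolf
spaces. (Instantons, and the words ``homogeneous'' and ``spanned'' for them,
are defined in \ref{InstSec}.) A {\bf cycle} in a manifold of signature
$(4p,4q)$ is a compact connected quaternionic submanifold of dimension $4p$ on
which $g$ is positive definite. A Wolf space is its own cycle, and for $p=0$
any point is a cycle. In a symmetric space of a simple group, a suitable orbit
of a maximal compact subgroup is a cycle.

\bigskip\noindent{\bf Theorem A} {\it Let $N$ be a Wolf space of dimension
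$4p\ge4$ with isometry algebra $\fr k$, and let $F$ be an instanton on $N$ of
rank $4l\ge0$. To these data is associated a quaternionic pseudo-K\"ahler
manifold $X(N,F)$ of signature $(4p,4(p+1+l))$ with the following properties:
\begin{enumerate}
\item[1)] It is diffeomorphic to a vector bundle over $N$ and contains $N$ as
a cycle.
\item[2)] It is geodesically complete.
\item[3)] If $F$ is homogeneous and spanned, then it is homogeneous under a
group with Lie algebra $\R D+\fr k+V+W$. Here $V$ is a copy of the adjoint
module of $\fr k$, $W$ is the space of twistor sections of $F$, $V+W$ is an at
most two-step nilpotent ideal, and $D$ has the eigenvalues $0,1,1/2$ on
$\fr k,V,W$.
\item[4)] It is locally symmetric if and only if $N=\Ha P^p$ and $F$ is flat.
\end{enumerate}}

\noindent
By 1), no solvable Lie group acts transitively on $X(N,F)$. A connected Lie
group is {\bf amenable} if it is compact modulo its radical. This class
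contains the compact groups of \cite{A1}, the solvable groups of \cite{A2} and
the groups in 3). Our main result is the following converse.

\bigskip\noindent{\bf Theorem B} {\it Let $M$ be a simply connected
quaternionic pseudo-K\"ahler manifold of signature $(4p,4q)$, $p\ge1$, which
contains a cycle. Assume that a connected amenable Lie group acts transitively
on $M$ by automorphisms. Then either $q=0$ and $M$ is a Wolf space, or
$M\cong X(N,F)$ for a Wolf space $N$ and a homogeneous spanned instanton $F$.
The pair $(N,F)$ is unique up to isomorphism. In particular, $M$ is complete.}

\bigskip\noindent
Homogeneous spanned instantons correspond to pairs $(W,\Pi)$ of a
$\fr k$-module and an equivariant map $\Pi:\wedge^2W\to\fr k$ which satisfy
one condition of linear algebra, see Prop.~\ref{ModProp}. There are many of
them.

\bigskip\noindent{\bf Theorem C} {\it
\begin{enumerate}
\item[1)] Every Wolf space of positive dimension is a cycle in infinitely many
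complete homogeneous quaternionic pseudo-K\"ahler manifolds which are not
locally symmetric. Such manifolds exist in every signature $(4p,4q)$ with
$q>p\ge1$.
\item[2)] For every $d\ge1$ there is a $d$-parameter family of pairwise
nonisomorphic complete homogeneous quaternionic pseudo-K\"ahler manifolds of
signature $(4,8+24d)$.
\end{enumerate}}

Theorem B is not a classification of all homogeneous quaternionic
pseudo-K\"ahler manifolds. The cycle is needed, as the spaces of \cite{C2} with
Euclidean $V$ of dimension $>3$ show. We do not know whether a complete
homogeneous example always contains a cycle, nor whether dropping amenability
adds anything other than symmetric spaces. We do not list all the pairs
$(W,\Pi)$. The existence of compact quaternionic K\"ahler manifolds of negative
scalar curvature which are not locally symmetric is not settled here.

The construction combines Swann's hyper-K\"ahler cone \cite{Sw} with two
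classical ideas: the Riemann extension of a connection to a neutral metric on
the cotangent bundle \cite{P-W}, and minimal coupling \cite{St}. Related
structures are the neutral Einstein metrics on bundles of Weyl structures
\cite{C-M}, the hypercomplex structures on total spaces of hyperholomorphic
bundles \cite{V} and the cones with parallel null distributions of
\cite{A-C-L}. The shape of the Lie algebra in Theorem A is that of \cite{C2}.
The instantons in Theorem C, 2) come from the ADHM construction \cite{ADHM};
for ADHM data with continuous symmetries see \cite{L}.

Section \ref{PreSec} contains the basic facts on cones and instantons.
Theorem A is proved in section \ref{ConSec} and Theorem B in section
\ref{ClassSec}. The key step there is a formula for the Hessian of the norm of
the moment map of a minimal ideal (Lemma \ref{HessLemma}). Together with the
cycle, it forces the ideal to span a parallel null distribution. Section
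\ref{ExSec} contains the examples.

\section{Swann bundles and instantons}\label{PreSec}
\subsection{Hyper-K\"ahler cones}\label{ConeSec}
Let $(U,g,I_1,I_2,I_3=I_1I_2)$ be a pseudo-hyper-K\"ahler manifold. We put
$I_0=\Id$, $\omega_i=g(I_i\cdot,\cdot)$, $\Ha Z={\rm span}\{I_0Z,\dots,I_3Z\}$
and $R(Z_1,Z_2,Z_3,Z_4)=g(R(Z_1,Z_2)Z_3,Z_4)$. We call $U$ a {\bf cone} if it
carries a vector field $E$ such that $\nabla E=\Id$, $\kappa:=g(E,E)>0$, and
$E,I_1E,I_2E,I_3E$ generate a free proper action of $\Ha^*/\{\pm1\}$. The
following facts are due to Swann \cite{Sw}.

The quotient $M=U/\Ha^*$ of a cone of signature $(4p+4,4q)$ is a quaternionic
pseudo-K\"ahler manifold of signature $(4p,4q)$. Every such $M$ arises from a
unique cone, its {\bf Swann bundle}. The hypersurface $\Sigma=\{\kappa=1\}$ is
the ${\rm SO}(3)$-bundle of frames of $Q$, and $\Sigma\to M$ is a
pseudo-Riemannian submersion. The curvature tensor of $U$ is annihilated by
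$\Ha E$. Along $\Sigma$ it is the horizontal lift of the quaternionic Weyl
tensor of $M$, which differs from the curvature tensor of $M$ by a parallel
tensor. Automorphisms of $M$ correspond to isometries of $U$ which preserve $E$
and the $I_i$.

If $Y$ is an infinitesimal automorphism, lifted to $U$, then $\nabla Y$
commutes with the $I_i$ and $\nabla_EY=Y$. The {\bf moment maps}
\begin{equation}\label{MomEqu}
\mu^i_Y=\tfrac12g(I_iY,E)\quad\mbox{satisfy}\quad d\mu^i_Y=g(I_iY,\cdot)\,.
\end{equation}
They are homogeneous of degree 2, the function $\mu^2_Y+\sqrt{-1}\,\mu^3_Y$ is
$I_1$-holomorphic, and $\omega_i(Y,Y')=0$ if $[Y,Y']=0$.

A hypercomplex manifold carries a unique torsionfree connection preserving the
$I_i$, the Obata connection. In the hyper-K\"ahler case it is the Levi-Civita
connection. We recall a well known fact.

\begin{lemma}\label{AffLemma}
A triholomorphic map $f$ between hypercomplex manifolds has parallel
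differential. In particular, $\ker df$ is parallel and hypercomplex
submanifolds are totally geodesic.
\end{lemma}
\pf The tensor $\beta=\nabla df$ is symmetric and commutes with the $I_i$ in
each argument. Hence $\beta(I_1Z,I_2Z')$ equals both $I_3\beta(Z,Z')$ and
$-I_3\beta(Z,Z')$. $\Box$

\subsection{Instantons on Wolf spaces}\label{InstSec}
Let $N$ be a Wolf space of dimension $4p\ge4$, $(B,g_B)$ its Swann bundle and
$r=|E|$. Let $K$ be the simply connected compact group whose Lie algebra
$\fr k$ is the isometry algebra of $N$. It acts transitively on
$\{r=1\}\subset B$.

\begin{dof}
An {\bf instanton} on $N$ is a Euclidean vector bundle $F\to B$ with a metric
connection and parallel skew symmetric complex structures
$I_1,I_2,I_3=I_1I_2$, such that
\[ R^F(I_iX,I_iX')=R^F(X,X')\,,\qquad R^F(E,\cdot)=0\,, \]
and the holonomy along the closed orbits of $I_1E$ (of period $\pi$) is $-\Id$.
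A {\bf twistor section} is a section $s$ with
\[ \nabla_{I_iX}s=I_i\nabla_Xs\,,\qquad \nabla_Es=s\,. \]
We call $F$ {\bf spanned} if the values of twistor sections span every fibre.
We call it {\bf homogeneous} if the action of $K$ lifts to an action by
automorphisms of $F$.
\end{dof}
This is the form which the ${\rm Sp}(l)$-instantons of \cite{M-S} take on the
Swann bundle. For example, $TB$ is a homogeneous instanton. It is spanned by
the twistor sections $E$ and $Y\in\fr k$. Direct sums of homogeneous spanned
instantons are homogeneous and spanned.

Twistor sections define holomorphic sections of a bundle over the compact
twistor space of $N$, so they form a finite dimensional space $W$. For
$s,s'\in W$ define a vector field $\Pi(s,s')$ on $B$ by
\begin{equation}\label{PiEqu}
g_B(\Pi(s,s'),X)=\la s,\nabla_Xs'\ra-\la\nabla_Xs,s'\ra\,.
\end{equation}
The twistor equation gives $d\la I_is,s'\ra=g_B(I_i\Pi(s,s'),\cdot)$. Thus
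$\Pi(s,s')$ preserves the three forms $\omega_i$. It also commutes with $E$.
Hence
\begin{equation}\label{PiMuEqu}
\Pi(s,s')\in\fr k\qquad\mbox{and}\qquad\la I_is,s'\ra=\mu^i_{\Pi(s,s')}\,.
\end{equation}

\subsection{Admissible modules}
Fix $x_0\in B$ and an invariant scalar product on $\fr k$, and define
$e_i\in\fr k$ by $(e_i,Y)=\mu^i_Y(x_0)$. Then $e_1,e_2,e_3$ are orthogonal, have
equal length and span the subalgebra $\fr{su}(2)$ of a highest root \cite{W}.

\begin{dof}
An {\bf admissible module} is a finite dimensional real $K$-module $W$ with an
equivariant map $\Pi:\wedge^2W\to\fr k$ which has the following property. The
three forms $(e_i,\Pi)$ have the same kernel $W_0$, and on $W/W_0$ they are
equal to $\la I_i\cdot,\cdot\ra$ for a Euclidean scalar product and skew
symmetric complex structures $I_1,I_2,I_3=I_1I_2$.
\end{dof}

\begin{prop}\label{ModProp}
An admissible module determines a homogeneous spanned instanton with fibre
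$W/W_0$ at $x_0$. Every homogeneous spanned instanton arises in this way.
\end{prop}
\pf Since $K\times\R_+$ is transitive on $B$, the forms $\mu^i_\Pi(x)$ satisfy
the admissibility condition at every $x\in B$. Let $F_x$ be the quotient of $W$
by their kernel. Then $F$ is a $K$-equivariant bundle with a metric and complex
structures $I_i$. It is spanned by sections $s_w$, $w\in W$, such that
$\la I_is_w,s_{w'}\ra=\mu^i_{\Pi(w,w')}$.

The map $f\mapsto\la I_2f,s_\cdot\ra+\sqrt{-1}\la I_3f,s_\cdot\ra$ embeds
$(F,I_1)$ complex linearly into the trivial bundle with fibre
${\rm Hom}(W,\C)$. It sends the $s_w$ to $I_1$-holomorphic sections. So
$(F,I_1)$ is a holomorphic bundle, and its Chern connection satisfies
$\nabla_{I_1X}s_w=I_1\nabla_Xs_w$. Differentiating
$\la I_1s_w,s_{w'}\ra=\mu^1_{\Pi(w,w')}$ yields (\ref{PiEqu}), and therefore
\begin{equation}\label{KosEqu}
2\la\nabla_Xs_w,s_{w'}\ra=X\la s_w,s_{w'}\ra-g_B(\Pi(w,w'),X)\,.
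\end{equation}
The same formula holds for the Chern connections of $I_2$ and $I_3$, so the
three connections coincide. Thus the $I_i$ are parallel, the curvature has type
$(1,1)$ for each $I_i$, and $\nabla_{I_iX}s_w=I_i\nabla_Xs_w$.

Putting $X=E$ in (\ref{KosEqu}) gives $\nabla_Es_w=s_w$. So parallel transport
along the rays preserves the sections $s_w/r$, and by (\ref{KosEqu}) it
preserves $\nabla$. This means that $R^F(E,\cdot)=0$. The condition on the
holonomy follows from $\nabla_{I_1E}s_w=I_1s_w$.

Conversely, the twistor sections of a homogeneous spanned instanton form an
admissible module by (\ref{PiMuEqu}). The connection is recovered by
(\ref{KosEqu}). $\Box$

\section{The manifold $X(N,F)$}\label{ConSec}
\subsection{The metric}
Let $F$ be an instanton on $N$, and let $\pi:\cP=TB\oplus F\to B$ be the total
space, with points $(x,v,w)$. On $\cP$ we consider the 1-forms
\begin{equation}\label{ThetaEqu}
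\theta_i=g_B(I_iv,d\pi)-\tfrac12\la I_iw,\nabla w\ra\,,\qquad
\omega_i:=d\theta_i\,.
\end{equation}
Put $m_j(X,X')=\la I_jw,R^F(X,X')w\ra$. These 2-forms are invariant under all
the $I_i$. Hence
\[ g_B(C_wX,X')=-\tfrac14\sum_{j=1}^3m_j(X,I_jX') \]
defines a symmetric endomorphism $C_w$ of $T_xB$. It is quadratic in $w$ and
vanishes on $\Ha E$. We write a tangent vector $Z$ of $\cP$ as
$(X,\dot v,\dot w)$, where
\[ X=d\pi Z\,,\qquad\dot v=\nabla_Zv+C_wX\,,\qquad\dot w=\nabla_Zw\,, \]
and we define
\begin{equation}\label{MetEqu}
g(Z,Z)=2g_B(\dot v,X)-\la\dot w,\dot w\ra\,,\qquad
I_iZ=(I_iX,I_i\dot v,I_i\dot w)\,.
\end{equation}

\begin{prop}\label{ConeProp}
$(\cP,g,I_1,I_2,I_3)$ is pseudo-hyper-K\"ahler with K\"ahler forms $\omega_i$.
The open subset
\[ U(N,F)=\{\kappa>0\}\,,\qquad\kappa=2g_B(E,v)-|w|^2\,, \]
is a cone with Euler field $\hat E=(E,v,w)$.
\end{prop}
\pf Differentiating (\ref{ThetaEqu}) gives
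\[ \omega_i(Z,Z')=g_B(I_i\nabla_Zv,X')+g_B(I_iX,\nabla_{Z'}v)
-\la I_i\dot w,\dot w'\ra-\tfrac12m_i(X,X')\,. \]
On the other hand,
\[ g_B(I_iC_wX,X')+g_B(I_iX,C_wX')
=\tfrac14\sum_j\big(m_j(X,I_jI_iX')-m_j(X',I_jI_iX)\big)\,. \]
The terms with $j\ne i$ vanish, because $m_j(\cdot,I_k\cdot)$ is symmetric. The
term with $j=i$ is $-\frac12m_i(X,X')$. So $\omega_i=g(I_i\cdot,\cdot)$. These
forms are closed, so the $I_i$ are parallel by Hitchin's lemma
\cite[Lemma 6.8]{H}, whose proof does not depend on the signature.

Next, $\iota_{\hat E}\omega_i=2\theta_i+d\,g_B(I_iE,v)$, so that
${\cal L}_{\hat E}\omega_i=2\omega_i$ and ${\cal L}_{\hat E}g=2g$. Moreover
$g(\hat E,\cdot)=\frac12d\kappa$ and $g(\hat E,\hat E)=\kappa$. Hence
$\nabla\hat E=\Id$. The flow of $I_1\hat E$ at time $\pi$ acts on the fibres of
$\cP$ by the holonomy $-\Id$ composed with $e^{\pi I_1}$, so it is the
identity. We obtain an action of $\Ha^*/\{\pm1\}$ which covers the action on
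$B$. It is therefore free and proper. $\Box$

\begin{dof} $X(N,F):=U(N,F)/\Ha^*$. \end{dof}

If we use $g_B(v,\cdot)\in T^*B$ instead of $v$, then (\ref{ThetaEqu}) involves
only $F$ and the hypercomplex structure of $B$. Accordingly, an {\bf
isomorphism of pairs} $(N,F)$ means a triholomorphic diffeomorphism of the
Swann bundles which preserves $E$ and is covered by an isomorphism of
instantons.

The signature of $X(N,F)$ is read off from (\ref{MetEqu}). On
$\Sigma=\{\kappa=1\}$, the variables $\log r$, $w$ and the component of $v$
orthogonal to $E$ are unconstrained. So $X(N,F)$ is a vector bundle over $N$.
The section $v=E/2$, $w=0$ is triholomorphic and induces the metric $g_B$, so
it defines a cycle. This proves Theorem A, 1).

\subsection{Completeness}
\begin{prop} $X(N,F)$ is geodesically complete. \end{prop}
\pf It suffices to show that $\Sigma$ is complete. Let
$c=(x,v,w):[0,t_0)\to\Sigma$ be a geodesic, with $t_0<\infty$ and
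$\varepsilon=g(c',c')$. In $\cP$ it satisfies
$\nabla_{c'}c'=-\varepsilon\hat E$. So it is an extremal of the Lagrangian
\[ g_B(\nabla_tv+C_wx',x')-\tfrac12|\nabla_tw|^2
-\varepsilon\big(g_B(E,v)-\tfrac12|w|^2\big)\,. \]
The Euler--Lagrange equations are triangular. Varying $v$ gives
$\nabla_tx'=-\varepsilon E$. Varying $w$ gives a linear second order equation
for $w$ along the curve $x$. Varying $x$ gives an inhomogeneous linear second
order equation for $v$, with coefficients determined by $x$ and $w$. Hence $c$
extends beyond $t_0$ as soon as $x$ does.

Now $B$ is the metric cone over a compact Riemannian manifold. If $x'(0)$ is
not radial, then $x$ stays in the cone over a geodesic. It develops onto a
solution of $z''=-\varepsilon z$ in $\R^2$ with $z(0)$ and $z'(0)$ linearly
independent. Such a solution never passes through $0$, so $x$ is defined for
all $t$.

If $x'(0)$ is radial, then $x$ moves on a ray and $r''=-\varepsilon r$. The
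vector $n=c'-(r'/r)\hat E$ lies in $\ker d\pi$. By (\ref{MetEqu}),
\[ 0\ge g(n,n)=\varepsilon+(r'/r)^2\,. \]
So $\log r$ is bounded on $[0,t_0)$, and again $x$ extends. $\Box$

\subsection{Automorphisms}
Consider the following transformations of $\cP$, where $t\in\R$, $Y\in\fr k$
and $s\in W$:
\begin{align*}
\delta_t(x,v,w)&=(e^tx,\,e^{-t}v,\,w)\,,\\
T_Y(x,v,w)&=(x,\,v+Y(x),\,w)\,,\\
T_s(x,v,w)&=(x,\,v+\sigma,\,w+s(x))\,,\qquad
g_B(\sigma,X)=\la w+\tfrac12s,\nabla_Xs\ra\,.
\end{align*}
In the first formula, $v$ and $w$ are parallel transported along the ray.

\begin{prop}
These transformations induce automorphisms of $X(N,F)$. If $F$ is homogeneous
and spanned, then together with $K$ they generate a transitive group.
\end{prop}
\pf All of them preserve $\kappa$. The map $\delta_t$ preserves $\theta_i$,
since $R^F(E,\cdot)$ and $R^B(E,\cdot)$ vanish. By (\ref{MomEqu}),
$T_Y^*\theta_i=\theta_i+d\mu^i_Y$. Finally,
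\begin{align*}
(T_s^*\theta_i-\theta_i)(Z)&=g_B(I_i\sigma,X)
-\la I_i(w+\tfrac12s),\nabla_Xs\ra-\tfrac12Z\la I_is,w\ra\\
&=-\tfrac12Z\la I_is,w\ra
\end{align*}
by the twistor equation. So the $\omega_i$ are preserved, and with them $g$,
the $I_i$ and $\hat E$.

The group $K$ and the $\delta_t$ move $x$ arbitrarily in $B$. The $T_s$ move
$w$ arbitrarily in $F_x$. The $T_Y$ move $v$ by arbitrary vectors of
$E^\perp$. So the group is transitive on $\Sigma$. $\Box$

\medskip
The $T_Y$ commute with each other and with the $T_s$. By (\ref{PiEqu}) the
commutator of $T_s$ and $T_{s'}$ is $T_{\mp\Pi(s,s')}$, the sign depending on
the convention. Conjugation by $\delta_t$ rescales $Y$ by $e^{-2t}$ and $s$ by
$e^{-t}$. This proves Theorem A, 3).

\subsection{Curvature}\label{CurvSec}
Put $\cV=\ker d\pi=\{X=0\}$ and $\cN=\cV^\perp=\{X=0,\ \dot w=0\}$. By Lemma
\ref{AffLemma} these distributions are parallel. The connections induced on
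$T\cP/\cV=\pi^*TB$ and on its dual $\cN$ are the pull-back connections.

The connection induced on $\cV/\cN=\pi^*F$ is also the pull-back. In fact, let
$f,f'$ be vertical lifts of sections of $F$ and let $X$ be a horizontal lift.
Then $[X,f]$ is the vertical lift of $\nabla_Xf$, $[f,f']=0$ and $g(X,f)=0$. So
the Koszul formula gives $g(\nabla_Xf,f')=-\la\nabla_Xf,f'\ra$, while
$g(\nabla_nf,f')=0$ for $n\in\cV$.

Consequently, $R(Z,Z')$ is block triangular with diagonal blocks
\begin{equation}\label{BlockEqu}
R^B(X,X')\,,\qquad R^F(X,X')\,,\qquad R^B(X,X')\,.
\end{equation}
In particular $R(\cV,\cdot\,,\cV,\cV)=0$, that is,
\begin{equation}\label{FlatEqu}
R(\cV,\cV)\cV=0\,.
\end{equation}
We will also use the function
\[ \tau(Z,Z'):=\tr R(Z,Z')^2=-2|R^B(X,X')|^2-|R^F(X,X')|^2\,. \]

\begin{prop}\label{SymProp}
$X(N,F)$ is locally symmetric if and only if $N=\Ha P^p$ and $F$ is flat. If
$F$ and $F'$ are homogeneous and $X(N,F)\cong X(N',F')$, then
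$(N,F)\cong(N',F')$.
\end{prop}
\pf If $R^B$ and $R^F$ vanish, then $U(N,F)$ is the set of positive vectors in
$\Ha^{p+1,p+1+l}$ modulo $\pm1$. So $X(N,F)$ is an indefinite quaternionic
projective space, and $(N,F)$ is determined by the signature.

Otherwise choose $x\in B$ with $r(x)=1$ and $X,X'\perp\Ha E$ such that the
vectors $Z=(X,0,0)$ and $Z'=(X',0,0)$ at $(x,E/2,0)$ have $\tau(Z,Z')\ne0$. The
Killing field $(E,-v,0)$ which generates $\delta_t$ has squared length
$-1-|w|^2$ on $\Sigma$. This function is critical along $w=0$, so
$c(t)=\delta_t(x,E/2,0)$ is a geodesic of $\Sigma$. It is horizontal over
$X(N,F)$.

Transport $Z$ and $Z'$ parallelly along $c$ in $\cP$. They stay orthogonal to
the parallel bundle $\Ha\hat E+\Ha c'$, so they project to parallel fields in
$X(N,F)$. Their images in $TB$ are parallel along a ray, so $\tau(Z,Z')$ is a
nonzero multiple of $e^{-4t}$. Hence the quaternionic Weyl tensor is not
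parallel.

Now assume in addition that $F$ is homogeneous. The isotropy representation of
$N$ is irreducible, so $\{Z:\tau(Z,\cdot)=0\}=d\pi^{-1}(\Ha E)$. Since
$\nabla E=\Id$, the largest parallel distribution contained in
$d\pi^{-1}(\Ha E)$ is $\cV$. So $\cV$ is intrinsic. It determines the space of
leaves $B$ with its hypercomplex structure and Euler field. It also determines
$F$, as the bundle of sections of $\cV/\cN$ which are parallel along the
leaves. $\Box$

\medskip
This completes the proof of Theorem A, and proves the uniqueness in Theorem B.

\section{The classification}\label{ClassSec}
Throughout this section $M$ is as in Theorem B, $N\subset M$ is a cycle and $G$
is the amenable group. We may assume that $G$ acts effectively. Let $U$ be the
Swann bundle of $M$. Its restriction $B\subset U$ to $N$ is the Swann bundle of
$N$. We denote the induced positive definite metric on $B$ by $g_N$.

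\subsection{The moment map of a minimal ideal}
\begin{lemma}\label{TransLemma} $G$ acts transitively on $\Sigma$. \end{lemma}
\pf The isotropy group of $m\in M$ is connected, since $M$ is simply connected.
If it did not map onto ${\rm SO}(Q_m)$, it would fix a unit vector. Then $Q|_N$
would have a nowhere vanishing section. But a compact quaternionic K\"ahler
manifold of positive scalar curvature has no compatible almost complex
structure \cite{A-M-P}. (In dimension 4 these manifolds are $S^4$ and
$\overline{\C P}{}^2$, which have no almost complex structure.) $\Box$

\medskip
Let $\fr a$ be a minimal ideal of the Lie algebra of $G$. It is Abelian or
compact simple. In an irreducible representation of $G$ the radical acts by
real or complex scalars, and a Levi subgroup is compact. Hence $G$ acts on
$\fr a$ by similarities of a Euclidean scalar product. This is the only way in
which amenability is used.

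Let $(Y_\alpha)$ be an orthonormal basis of $\fr a$ and put
$\mu^i_\alpha=\mu^i_{Y_\alpha}$. The group $G$ multiplies the matrix
$(\sum_\alpha\mu^i_\alpha\mu^j_\alpha)$ by a character $\chi$. This matrix is
nowhere zero, for otherwise it would vanish identically and $\fr a$ would act
trivially. An element of the isotropy group of $m$ conjugates the matrix by a
rotation, so $\chi=1$ on it, by taking traces. All rotations occur, by Lemma
\ref{TransLemma}. Therefore
\begin{equation}\label{GramEqu}
\sum_\alpha\mu^i_\alpha\mu^j_\alpha=\rho\,\delta_{ij}\,,
\end{equation}
where $\rho>0$ is homogeneous of degree 4. Put
$Y^j=\sum_\alpha\mu^j_\alpha Y_\alpha$ and $\zeta=\frac12{\rm grad}\,\rho$.
Differentiating (\ref{GramEqu}) gives
\begin{equation}\label{ZetaEqu}
\zeta=I_1Y^1=I_2Y^2=I_3Y^3\,.
\end{equation}

\begin{lemma}\label{HessLemma}
Let $T_aZ=\sum_\alpha g(I_aY_\alpha,Z)I_aY_\alpha$ for $a=0,\dots,3$, and let
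$P=\nabla\zeta$. Then
\[ 2P=T_1+T_2+T_3-T_0\,. \]
\end{lemma}
\pf By (\ref{ZetaEqu}) and (\ref{MomEqu}),
$P-T_j=I_j\sum_\alpha\mu^j_\alpha\nabla Y_\alpha$. So $P-T_j$ commutes with
$I_j$ and anticommutes with the other two complex structures. Conjugation by
$I_1$ interchanges $T_0$ with $T_1$, and $T_2$ with $T_3$. The cases $j=1$ and
$j=2$ give
\[ I_1PI_1^{-1}-T_0=P-T_1\,,\qquad I_1PI_1^{-1}-T_3=T_2-P\,. \]
Subtracting these equations proves the lemma. $\Box$

\begin{lemma}\label{SimpleLemma}
If $\fr a$ is simple, then $M$ is a Wolf space.
\end{lemma}
\pf In this case $\chi=1$, so $\rho=c\kappa^2$ with a constant $c>0$, and
$\zeta=2c\kappa E$. By Lemma \ref{HessLemma},
$\sum_aI_aPI_a^{-1}=\sum_aT_a$. For $Z\perp\Ha E$ this gives
\[ 8c\kappa\,g(Z,Z)=\sum_{a,\alpha}g(I_aY_\alpha,Z)^2\ge0\,. \]
So $q=0$ and $M=N$ is compact and homogeneous. It is a Wolf space by \cite{A1}.
$\Box$

\medskip
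From now on $\fr a$ is Abelian. Then $\omega_i(Y_\alpha,Y_\beta)=0$. By
(\ref{ZetaEqu}) it follows that
\begin{equation}\label{NullEqu}
\zeta\mu^i_\alpha=0\,,\qquad\zeta\rho=0\,,\qquad
\zeta\kappa=2g(\zeta,E)=E\rho=4\rho\,.
\end{equation}

\begin{lemma}\label{PosLemma}
The matrix $h=(g(Y_\alpha,Y_\beta))$ is positive semidefinite.
\end{lemma}
\pf The $Y_\alpha$ preserve $g$ and $\rho$, so they commute with $\zeta$. Also
$T_jY_\alpha=0$ for $j=1,2,3$. Lemma \ref{HessLemma} gives
\[ \zeta h_{\alpha\beta}=2g(PY_\alpha,Y_\beta)=-(h^2)_{\alpha\beta}\,. \]
The functions $(\kappa/\rho)^k\tr h^k$ are invariant under $G$ and under the
flow of $E$, so they are constant. Differentiating them along $\zeta$ and using
(\ref{NullEqu}), we get $\tr h^{k+1}=\lambda\tr h^k$ for all $k\ge1$, where
$\lambda=4\rho/\kappa$. Hence $\tr h^2(h-\lambda)^2=0$. So the only possible
eigenvalues of $h$ are $0$ and $\lambda>0$. $\Box$

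\subsection{The null fibration}
Let $A$ be the distribution spanned by the $Y_\alpha$, and put
$\cN=A+I_1A+I_2A+I_3A$ and $\cV=\cN^\perp$. These have constant rank, since
$G\times\R_+$ is transitive on $U$.

\begin{lemma}\label{RankLemma}
$\cN$ is a null distribution of rank $4p+4$, and $\cN=A+I_jA$ for $j=1,2,3$.
The metric induced on $\cV/\cN$ is negative definite.
\end{lemma}
\pf For $Z_0,\dots,Z_3\in A$, the vector $\sum_aI_aZ_a$ has squared length
$\sum_ag(Z_a,Z_a)\ge0$. So $\cN$ is positive semidefinite, and
${\rm rk}\,\cN\le4p+4$.

Consider the $I_1$-holomorphic map $y=\mu^2+\sqrt{-1}\,\mu^3:U\to
\fr a^*\otimes\C$. The kernel of $dy$ is $(I_2A+I_3A)^\perp$, so its real rank
is ${\rm rk}(A+I_1A)$. Since $|y|^2=2\rho$ and $N$ is compact, the fibres of
$y|_B$ are compact analytic sets. They are finite, because $\kappa$ is strictly
plurisubharmonic on $B$. So $y|_B$ is an immersion at some point, and
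${\rm rk}(A+I_1A)\ge\dim B=4p+4$.

Therefore $\cN=A+I_1A$ has rank $4p+4$, and the same holds for $j=2,3$. Now
$I_2A$ is orthogonal to $A$ and to $I_1A$, hence to $\cN$. Since $\cN^\perp$ is
invariant under the $I_i$, it contains $\cN$. The last statement follows from
the signature $(4p+4,4q)$ of $U$. $\Box$

\begin{prop}\label{FibProp}
There is a triholomorphic retraction $\pi:U\to B$ with $\ker d\pi=\cV$ which
commutes with $\Ha^*$. There is a hyper-K\"ahler cone metric $g_B$ on $B$, with
the given $I_i$ and $E$, for which $N$ is a Wolf space. The group $G$ acts on
$B$ by similarities of $g_B$, so that $\pi$ is equivariant. Its Lie algebra maps
onto the isometry algebra $\fr k$ of this Wolf space, modulo $\R E$.
\end{prop}
\pf The map $\Psi=(\mu^1,\mu^2,\mu^3):U\to(\fr a^*)^3$ is a submersion onto an
orbit $B'$ of $G\times\R_+$. By Lemma \ref{RankLemma},
$\ker d\Psi=\ker dy=\cV$. So $y$ induces an immersion of $B'$ onto a complex
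submanifold, and $I_1$ descends to an integrable complex structure on $B'$. The
same holds for $I_2$ and $I_3$. Thus $B'$ is hypercomplex and $\Psi$ is
triholomorphic.

The restriction $\Psi|_B$ is an immersion at one point, hence everywhere by
Lemma \ref{AffLemma}. It is proper, and $\dim B=\dim B'$. So it is a finite
covering of $B'$. The group $\C^*/\{\pm1\}$ generated by $E$ and $I_1E$ acts
freely and properly on $B'$, as is seen from $y$. Dividing by it, we obtain an
unramified holomorphic covering whose total space is the twistor space of $N$.
This twistor space is a Fano manifold \cite{S}, so its holomorphic Euler
characteristic is 1, and the covering has degree one. We put
$\pi=(\Psi|_B)^{-1}\circ\Psi$.

Each element of $G$ acts on $B\cong B'$ as a dilation composed with an element
of ${\rm O}(\fr a^*)$. Let $K_0$ be the closure of the group formed by these
orthogonal maps. It is compact and acts triholomorphically on $B$, commuting
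with $E$. Averaging $g_N$ over $K_0$ gives a Hermitian metric $g_B$ which is
parallel for the Obata connection. With this metric $N$ is a homogeneous
quaternionic K\"ahler manifold of positive scalar curvature, hence a Wolf space
\cite{A1}.

The group $K_0$ is transitive on the twistor space of $N$. The sections of its
contact line bundle form the space $\fr k\otimes\C$ \cite{S}, and this is an
irreducible $K_0$-module by the Borel--Weil theorem. It contains the image of
the Lie algebra of $K_0$, so that image is $\fr k$. The Lie algebra of $K_0$
differs from that of the group of orthogonal parts at most by its centre, and
$\fr k$ is simple. This gives the last statement. $\Box$

\medskip
By Lemma \ref{AffLemma}, $\cV$ and $\cN$ are parallel. The bundles $TU/\cV$ and
$\cN$ are the pull-backs of $TB$ and $T^*B$ with their connections. As before
we write $r^2=g_B(E,E)$.

\begin{lemma}\label{FlatLemma} $R(\cV,\cV)\cV=0$. \end{lemma}
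\pf Let $n,n',n''\in\cV$ and $u\in\cN$. Then $R(n,u)=0$, because the curvature
operators preserve $\cV=\cN^\perp$. Also $R(n,n')u=0$, because the connection
on $\cN$ is a pull-back. So $R(n,n',n'',Z)$ depends only on the classes of
$n,n',n''$ in $\cV/\cN$. The second Bianchi identity gives
\begin{equation}\label{BiEqu}
(\nabla_uR)(n,n')=-(\nabla_nR)(n',u)-(\nabla_{n'}R)(u,n)=0\,.
\end{equation}

First take $Z\in\cV$. We obtain a tensor $R_4$ on the negative definite bundle
$\cV/\cN$. Its squared norm is $G$-invariant and homogeneous of degree $-4$, so
it equals $c\kappa^{-2}$ for a constant $c$. By (\ref{BiEqu}) it is constant
along $\zeta\in\cN$, whereas $\zeta\kappa\ne0$. So $R_4=0$.

Hence $R(n,n',n'',Z)$ depends on $Z$ only through $d\pi Z$. Call this tensor
$R_3$, and measure its last argument with $g_B$. Then $r^2|R_3|^2$ is
$G$-invariant and homogeneous of degree $-2$, so it equals $c'/\kappa$. It is
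also constant along $\zeta$. So $R_3=0$. $\Box$

\subsection{Rigidity}
Along $B$ we have the decomposition
\begin{equation}\label{DecEqu}
TU|_B=TB\oplus\cN\oplus F\,,\qquad F:=\cV\cap(TB)^\perp\,.
\end{equation}
The three summands are quaternionic and parallel, since $B$ is totally
geodesic. With the metric $-g$, the bundle $F$ is an instanton: it inherits the
conditions on curvature and holonomy from $TU$.

Moreover, $F$ is spanned. In fact, the $F$-component of an infinitesimal
automorphism of $U$ is a twistor section. The values of these vector fields
span $E^\perp\supset F$ by Lemma \ref{TransLemma}.

Write $g_N=g_B(S\cdot,\cdot)$. The endomorphism $S$ is parallel and commutes
with the $I_i$. The section $v=SE/2$, $w=0$ of $U(N,F)$ is triholomorphic and
induces the metric $g_N$. Along it the bundle defined by (\ref{DecEqu}) is
again $F$. We identify $B$ with this section.

\begin{prop}\label{RigProp}
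The identity of $B$ extends to a triholomorphic isometry between neighborhoods
of $B$ in $U$ and in $U(N,F)$, which preserves $\cV$ and the Euler fields.
\end{prop}
\pf Both cones satisfy $R(\cV,\cV)\cV=0$, by Lemma \ref{FlatLemma} and
(\ref{FlatEqu}). By (\ref{DecEqu}), their tangent bundles along $B$ are
identified, together with the metrics, the complex structures, the connections
and the subbundles $\cV$.

We need an algebraic remark. Let $\tilde R$ be a tensor with the symmetries of
a hyper-K\"ahler curvature tensor. We claim that
\begin{equation}\label{AlgEqu}
\tilde R(\cdot,\cdot,\cV,\cV)=0\quad\Longrightarrow\quad
\tilde R(\cV,\cdot,\cV,\cdot)=0\,.
\end{equation}
Indeed, $b(n,n')=\tilde R(n,Z,n',Z')$ is symmetric in $n,n'\in\cV$, by the
first Bianchi identity. Since $\tilde R(I_in,Z)=-\tilde R(n,I_iZ)$, this
symmetry, for $Z$ and for $I_iZ$, gives $b(I_in,n')=b(n,I_in')$. Then
$b(I_1I_2n,n')=b(n,I_2I_1n')=-b(I_3n,n')$, so $b=0$.

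The component $R(Z,Z',n,n')$ vanishes if $Z\in\cV$. For $Z,Z'\in TB$ it is
given by $R^F$. So it is the same for both cones along $B$, and by
(\ref{AlgEqu}) so are the operators $R(\cdot,n)n$, $n\in\cV$. Further, for
$n''\in\cV$ the second Bianchi identity gives
\[ (\nabla_{n''}R)(Z,Z',n,n')=-(\nabla_ZR)(Z',n'',n,n')
-(\nabla_{Z'}R)(n'',Z,n,n')=0\,. \]
By (\ref{AlgEqu}) again, $R(\cdot,\gamma')\gamma'$ is parallel along any
geodesic $\gamma(t)=\exp(tn)$ with $n\in\cV$. This operator vanishes on $\cV$
and has values in $\cV$.

It follows that the Jacobi field along $\gamma$ with $J(0)=X\in TB$ and
$J'(0)=n'\in\cV$ is the parallel transport of
\[ X+tn'-\tfrac12t^2R(X,n)n\,. \]
These fields compute the differential of $\exp:\cV|_B\to U$. So the pull-backs
of $g$, $I_i$ and $\cV$ to a neighborhood of the zero section of $\cV|_B$ are
the same for both cones. The Euler fields agree along $B$ and satisfy
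$\nabla E=\Id$, so they agree as well. $\Box$

\subsection{End of the proof of Theorem B}
By Prop.~\ref{RigProp}, an open subset of $M$ is isomorphic to an open subset
of $X=X(N,F)$. The manifold $M$ is real analytic, being homogeneous. Hence so
are the totally geodesic submanifold $B$, the instanton $F$ and $X$. Both $M$
and $X$ are simply connected, and $X$ is complete.

We apply the extension theorems for analytic connections
\cite[VI.6.1, VI.6.3, VI.2.4]{K-N}. The local isomorphism extends to a local
isomorphism $\varphi:M\to X$. The local Killing fields of $X$ extend to
complete Killing fields. So the universal covering group $\tilde G$ of $G$ acts
on $X$, and $\varphi$ is equivariant. By analyticity, $\tilde G$ preserves the
distribution $\cV$ on $U(N,F)$ and induces the given action on $B$. It has an
open orbit on $\Sigma\subset U(N,F)$.

An open orbit of a group of isometries of a connected Riemannian manifold is
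the whole manifold. We use this three times.
\begin{enumerate}
\item[1)] $\tilde G$ preserves the metric $g_B/r^2$, so it is transitive on
$B$.
\item[2)] The stabilizer of $x\in B$ acts on $F_x$, the space of leaves of
$\cN$ in $\pi^{-1}(x)$. It preserves the Euclidean metric which comes from
$\cV/\cN$. So it is transitive on $F_x$.
\item[3)] The stabilizer of $(x,w)$ acts on the affine space
$\{v:2g_B(E,v)=1+|w|^2\}$. It preserves the Euclidean metric which comes from
$\cN\cong T_x^*B$. So it is transitive on this space.
\end{enumerate}
Thus $\tilde G$ is transitive on $X$. Hence $\varphi$ is a covering, and
therefore an isomorphism.

Finally, $\tilde G$ acts on $\cV/\cN=\pi^*F$ preserving the connection, so it
acts on $F$. By Prop.~\ref{FibProp}, a Levi subalgebra contains a copy of
$\fr k$ which induces the given action of $\fr k$ on $B$. So $F$ is
homogeneous. Together with Lemma \ref{SimpleLemma} and Prop.~\ref{SymProp},
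this proves Theorem B. $\Box$

\section{Examples}\label{ExSec}
\subsection{Examples from representations}
For any Wolf space $N$, the instantons $F=TB\otimes\R^k$, $k\ge0$, are
homogeneous and spanned. They are not flat for $k\geq1$, unless $N=\Ha P^p$.
For $N\ne\Ha P^p$, all the manifolds $X(N,TB\otimes\R^k)$ are nonsymmetric.

More examples come from Prop.~\ref{ModProp}. Let $W$ be an orthogonal
$K$-module. Assume that its restriction to ${\rm span}\{e_1,e_2,e_3\}\cong
\fr{su}(2)$ is a sum of trivial modules and of copies of $\Ha$. Define $\Pi$ by
\[ (\Pi(w,w'),Y)=\pm\la Yw,w'\ra\,. \]
On the nontrivial part, the $e_i$ act as multiples of anticommuting complex
structures. So for one choice of the sign $(W,\Pi)$ is admissible. This applies
to the real modules which underlie the representations whose highest weight
pairs to 1 with the highest coroot:
\begin{center}\begin{tabular}{ll}
${\rm SU}(m)$, ${\rm Sp}(m)$ & all fundamental representations,\\
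${\rm Spin}(m)$ & the vector and the (half) spin representations,\\
${\rm G}_2,{\rm F}_4,{\rm E}_6,{\rm E}_7$ & the representations of dimension
$7,26,27,56$.
\end{tabular}\end{center}

\noindent{\bf Proof of Theorem C, 1):} For $N\ne\Ha P^p$ take
$F=TB\otimes\R^k$. For $N=\Ha P^p$ take sums of copies of the subbundle
$(\Ha E)^\perp\subset TB$, with the projected connection. This is the usual
nonflat instanton whose sections are the projections of vector fields on
$\Ha^{p+1}$. It is homogeneous, and it is spanned by the projections of the
fields $x\mapsto hx$ with $h$ Hermitian. (This is the case $L=\R$,
$\varepsilon=0$ of the computation in \ref{ADHMSec}, which is valid for all
$p$.)

For the signatures, take $N={\rm Gr}_2(\C^{p+2})$ and $W=\C^{p+2}$. Then $F$
has rank 4, and $X(N,F\otimes\R^l)$ has signature $(4p,4(p+1+l))$. It is not
locally symmetric, since $N\ne\Ha P^p$. $\Box$

\subsection{Continuous families}\label{ADHMSec}
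Let $N=S^4$ and $B=(\Ha^2\setminus0)/\{\pm1\}$, where $I_1,I_2,I_3$ are the
right multiplications by $-i,-j,-k$. The traceless Hermitian matrices have the
basis
\[ h_a=\begin{pmatrix}0&q_a\\ \bar q_a&0\end{pmatrix}\quad(a=1,\dots,4)\,,\qquad
h_5=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\,, \]
where $(q_1,\dots,q_4)=(1,i,j,k)$. Let $L=\R\oplus\R^5$ be the sum of the
trivial and the vector representation of ${\rm Sp}(2)$, with basis
$u_0,\dots,u_5$. Let $t_a$ be the symmetric endomorphism of $L$ which
interchanges $u_0$ and $u_a$ and kills the other basis vectors. For
$0\le\varepsilon<1/\sqrt5$,
\[ \gamma=1+\varepsilon\sum_{a=1}^5t_a\otimes h_a \]
is a positive definite ${\rm Sp}(2)$-invariant Hermitian form on
$L\otimes\Ha^2$.

Define $\Delta_x:L\otimes\Ha\to L\otimes\Ha^2$ by
$\Delta_x(u\otimes z)=u\otimes xz$, and let $*$ denote the adjoint with respect
to $\gamma$. Then $f=(\Delta_x^*\Delta_x)^{-1}$ is a real matrix. Let
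$F_\varepsilon$ be the bundle with fibres $\ker\Delta_x^*$, where $-1$ acts by
$-\Id$. Let $\rm pr$ be the $\gamma$-orthogonal projection onto these fibres.
The projected connection has the curvature
\begin{equation}\label{ADHMEqu}
R(X,X')={\rm pr}\,(\Delta_Xf\Delta_{X'}^*-\Delta_{X'}f\Delta_X^*)\,.
\end{equation}
Since $f$ is real, $F_\varepsilon$ is an instanton. It is homogeneous and has
rank 24.

\begin{lemma} $F_\varepsilon$ is spanned. \end{lemma}
\pf For $u\in L$ and a Hermitian matrix $h$ put
$\Phi(x)=\gamma^{-1}(u\otimes hx)$ and $s={\rm pr}\,\Phi$. The vector
$c=f\Delta_x^*\Phi(x)=(\bar x^thx)\,fu$ is real. Therefore
\[ \nabla_Xs={\rm pr}\,(\Phi(X)-c\otimes X) \]
is $\Ha$-linear in $X$, and $\nabla_Es=s$. So $s$ is a twistor section. The
vectors $hx$ include all vectors orthogonal to $x\Ha$, and the fibre of
$F_\varepsilon$ at $x$ is $\gamma^{-1}(L\otimes(x\Ha)^\perp)$. $\Box$

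\begin{lemma}\label{SpecLemma}
Put $\delta=2\varepsilon/\sqrt{1-\varepsilon^2}\in[0,1)$. If $R(X,X')\ne0$,
then the absolute values of its eigenvalues are $\lambda(1+\delta)$,
$\lambda(1-\delta)$ and numbers in $[\lambda(1-\delta^2),\lambda]$. The factor
$\lambda>0$ depends on $X$ and $X'$ but not on $\varepsilon$.
\end{lemma}
\pf We may assume that $x=(1,0)$, $X=(0,b)$ and $X'=(0,b')$. Write $\gamma$ as
a $2\times2$ block matrix. Then $f=\gamma_{11}^{-1}=(1+\varepsilon t_5)^{-1}$.
We identify the fibre with the second summand $L\otimes\Ha$ by means of
$\rm pr$. By (\ref{ADHMEqu}),
\[ R(X,X')=\xi f\,\Gamma\,,\qquad\xi=b\bar b'-b'\bar b\in{\rm Im}\,\Ha\,,\qquad
\Gamma=\gamma_{22}-\gamma_{21}f\gamma_{12}\,. \]
We put $\lambda=|\xi|$. On ${\rm span}\{u_0,u_5\}\otimes\Ha$,
\[ f\Gamma=\frac1{1-\varepsilon^2}
\begin{pmatrix}1&-\varepsilon\\-\varepsilon&1\end{pmatrix}
\begin{pmatrix}1-4\varepsilon^2&-\varepsilon\\-\varepsilon&1\end{pmatrix} \]
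is real, with trace 2 and determinant $1-\delta^2$. So its eigenvalues are
$1\pm\delta$. On ${\rm span}\{u_1,\dots,u_4\}\otimes\Ha$ we have $f=1$ and
$\Gamma=1-\delta^2\Lambda$, where $\Lambda$ is the orthogonal projection with
entries $\frac14\bar q_aq_{a'}$. There the singular values of $\xi\Gamma$ lie in
$[\lambda(1-\delta^2),\lambda]$, and hence so do the absolute values of its
eigenvalues. $\Box$

\medskip\noindent{\bf Proof of Theorem C, 2):} For
$0<\varepsilon_1<\dots<\varepsilon_d<1/\sqrt5$ put
$F=F_{\varepsilon_1}\oplus\dots\oplus F_{\varepsilon_d}$. By Theorem A,
$X(S^4,F)$ is complete and homogeneous of signature $(4,8+24d)$.

Here $R^B=0$. So by (\ref{BlockEqu}) the nonzero eigenvalues of the
quaternionic Weyl tensor of $X(S^4,F)$, evaluated on a pair of tangent vectors,
are those of $R^F(X,X')$. By Lemma \ref{SpecLemma}, the largest and the
smallest of their absolute values add up to $2\lambda$. Those which exceed
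$\lambda$ are the numbers $\lambda(1+\delta_j)$. Hence
$\varepsilon_1,\dots,\varepsilon_d$ are invariants of the isomorphism class of
$X(S^4,F)$. $\Box$

\end{document}
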